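\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\Tr{\mathrm{Tr}}

\title{The maximum geometric field of linearity of a linear set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jena and Van de Voorde asked whether an $\F_q$-linear set $L_U$ in $\PG(r-1,q^h)$ without points of weight one can always be defined by a vector space over a larger field. Csajb\'ok, Marino and Pepe showed that this is so if $h\le q$ or if $h$ divides the rank. We prove it for all $q$, $h$ and $r$ and for every rank.

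We also determine all subfields over which the point set $L_U$ can be defined. They are the subfields of a single field $\F_{q^d}$, and the $\F_{q^d}$-span of any defining subspace again defines $L_U$. If $L_U$ has rank $k$ and minimum weight $w$, then $d\ge w$, $d$ divides $k-w$, and this span has dimension $k-w+d$.
\end{abstract}

\section{Linear sets and their fields of linearity}
\subsection{Linear sets and weights}

Linear sets are the point sets of a finite projective space that come from vector spaces over a subfield. They are a standard tool in the study of blocking sets, semifields and rank-metric codes; see \cite{LV,Pol} for surveys.

Throughout, $q$ is a power of the prime $p$ and $K=\F_{q^h}$. We identify the points of $\PG(r-1,q^h)$, $r\ge2$, with the one-dimensional $K$-subspaces of $K^r$. A non-zero additive subgroup $U$ of $K^r$ \emph{defines} the point set
$$L_U=\{Ku\mid u\in U\setminus\{0\}\}.$$
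If $U$ is an $\F_q$-subspace of dimension $k$, then $L_U$ is an \emph{$\F_q$-linear set of rank $k$}. The \emph{weight} of a point $P$ is $w_U(P)=\dim(U\cap P)$, and the \emph{minimum weight} of $L_U$ is the least weight of a point of $L_U$. Dimensions are taken over $\F_q$ unless we say otherwise. Note that rank and weights refer to $U$ and not only to the point set. For a subfield $E$ of $K$, we write $\langle U\rangle_E$ for the $E$-span of $U$, or $\langle U\rangle_{q^s}$ if $E=\F_{q^s}$.

Counting the non-zero vectors of $U$ gives
\begin{equation}\label{count}
\sum_{P\in L_U}\bigl(q^{w_U(P)}-1\bigr)=q^k-1.
\end{equation}
The following facts are well known.

\begin{lemma}\label{easy}
Let $L_U$ be an $\F_q$-linear set of rank $k$ and minimum weight $w$.
\begin{itemize}
\item[(i)] $|L_U|\equiv1\pmod{q^w}$ and $|L_U|\le\frac{q^k-1}{q^w-1}<q^{k-w+1}$.
\item[(ii)] Every subspace of $U$ of codimension less than $w$ defines $L_U$.
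\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{count} and $q^w-1\ge q^{w-1}$. A subspace as in (ii) meets $U\cap P$ non-trivially for every $P\in L_U$.
\end{proof}

\subsection{Geometric fields of linearity}

The next notion is due to Jena and Van de Voorde \cite{JV}. We state it for all subfields of $K$, including those that do not contain $\F_q$.

\begin{definition}
A subfield $E$ of $K$ is a \emph{geometric field of linearity} of an $\F_q$-linear set $L$ if $L=L_W$ for some $E$-subspace $W$. The \emph{maximum geometric field of linearity} of $L$ is the largest such field of the form $\F_{q^d}$.
\end{definition}

The latter field is called the maximum field of linearity in \cite{CMP,Pepe}.

\begin{example}\label{standard}
Let $W$ be a non-zero $\F_{q^s}$-subspace and let $U$ be an $\F_q$-subspace of $W$ of codimension $c<s$. Then $L_U=L_W$, and all points have weight at least $s-c$ with respect to $U$. For $0<c\le s-2$ we obtain a linear set without points of weight one which has $\F_{q^s}$ as a geometric field of linearity, although $U$ is not an $\F_{q^s}$-subspace.
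\end{example}

\subsection{Linear sets without points of weight one}

For linear sets of rank $h$ in $\PG(1,q^h)$, the theorem on directions of Ball, Blokhuis, Brouwer, Storme and Sz\H{o}nyi \cite{Ball,BBBSS} implies that $U$ is an $\F_{q^w}$-subspace, where $w$ is the minimum weight (see \cite{classes}). Example \ref{standard} shows that this does not extend to arbitrary rank. The main open problem of \cite{JV} asks whether every $\F_q$-linear set without points of weight one has a geometric field of linearity larger than $\F_q$. The main theorem of that paper settles one family of weight distributions.

\begin{result}[\cite{JV}]\label{resJV}
Let $L$ be an $\F_q$-linear set of rank $k\le h$ in $\PG(1,q^h)$. Suppose that one point has weight $k-w\ge2$ and that the remaining points have weight $w\ge2$. Then $\F_{q^s}$ is a geometric field of linearity of $L$ for some common divisor $s\ge w$ of $h$ and $k-w$.
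\end{result}

Csajb\'ok, Marino and Pepe dealt with arbitrary weight distributions, under a condition on the rank or on the size of $q$.

\begin{result}[{\cite[Theorems 1 and 2]{CMP}}]\label{resCMP}
Let $L_U$ be an $\F_q$-linear set of rank $k\le(r-1)h$ and minimum weight $w\ge2$ in $\PG(r-1,q^h)$.
\begin{itemize}
\item[(i)] If $h\mid k$, then $w\mid h$ and $U$ is an $\F_{q^w}$-subspace.
\item[(ii)] If $h\le q$, then $\langle U\rangle_{q^s}$ defines $L_U$ for some divisor $s\ge w$ of $h$.
\end{itemize}
\end{result}

Recently, De Beule, Demuys, Polverino and Zullo \cite[Theorem 3.7]{DDPZ} showed, still for $h\le q$, that $s$ can be chosen such that $\dim\langle U\rangle_{q^s}=k-w+s$. To our knowledge these are the strongest results available. For fixed $q$, the condition $h\le q$ leaves only finitely many fields $K$.

There is a second difficulty. A linear set can be defined by subspaces that are not scalar multiples of each other, or even equivalent (see \cite{classes,Pepe}). So a field found by enlarging one particular $U$ need not, a priori, be the maximum geometric field of linearity. In \cite[Remark 1]{CMP} it is also left open whether a still larger subfield, not containing $\F_q$, could be a geometric field of linearity.

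We remove the condition $h\le q$ and resolve this second difficulty. The following theorem is proved in Subsection \ref{secmain}.

\begin{rtheorem}
Let $L=L_U$ be an $\F_q$-linear set of rank $k$ and minimum weight $w$ in $\PG(r-1,q^h)$, and let $\F_{q^d}$ be its maximum geometric field of linearity.
\begin{itemize}
\item[(1)] We have $d\ge w$, and $d$ divides both $h$ and $k-w$.
\item[(2)] The subspace $\langle U\rangle_{q^d}$ defines $L$ and has dimension $k-w+d$. It contains every additive subgroup $U'\supseteq U$ with $L_{U'}=L$.
\item[(3)] For every subfield $E$ of $\F_{q^h}$, the following are equivalent:
\begin{itemize}
\item[(a)] $E\subseteq\F_{q^d}$;
\item[(b)] $\langle U\rangle_E$ defines $L$;
\item[(c)] $E$ is a geometric field of linearity of $L$;
\item[(d)] $U+P$ is an $E$-subspace for every point $P$ of weight $w$.
\end{itemize}
\end{itemize}
\end{rtheorem}

In particular, every linear set without points of weight one arises as in Example \ref{standard}, with $s=d$ and $c=d-w$. The proof does not use Results \ref{resJV} and \ref{resCMP} or the theorem on directions.

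\section{Linear sets on a line and polynomials}\label{secpoly}

We first work on a projective line; the general case will be reduced to this one in Subsection \ref{secmain}. Until then, $L=L_U$ is an $\F_q$-linear set of rank $k$ and minimum weight $w$ in $\PG(1,q^h)$ which has $N\ge2$ points and does not contain $K(0,1)$. We put $m=k-w$, so $m\ge1$.

We identify the point $K(1,y)$ with $y$, so that $L$ becomes a subset of $K$, and we put
$$\Phi(Y)=\prod_{y\in L}(Y-y).$$
For $u=(a,b)\in K^2$, let $x_u=aY-b\in K[Y]$. If $u$ lies in the point $y$, then $x_u=a(Y-y)$. For $y\in K$, the set
$$T_y=\{x_u(y)\mid u\in U\}$$
is an $\F_q$-subspace of $K$ of dimension $k-w_U(y)$. A prime on a polynomial or rational function denotes its derivative with respect to $Y$, and $\tau$ is the automorphism $\xi\mapsto\xi^q$ of $K$.

A \emph{$q$-polynomial} is a polynomial of the form $\sum c_iX^{q^i}$. We need two classical facts about an $\F_q$-subspace $T$, with basis $\xi_1,\dots,\xi_n$, of a field containing $\F_q$ (see \cite[Chapter 1]{Goss}). First, $\prod_{\xi\in T}(X-\xi)$ is a $q$-polynomial. Second, the \emph{Moore matrix}, with rows $(\xi_j,\xi_j^q,\dots,\xi_j^{q^{n-1}})$, is non-singular.

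\subsection{An identity for the vectors of $U$}

We begin by dividing $X^{q^h}-X$ by the R\'edei polynomial of $U$. This device was used by Fancsali, Sziklai and Tak\'ats \cite{FST} for the direction problem and by De Beule and Van de Voorde \cite{DV} for linear sets, in both cases to bound the number of directions. We will use the remainder as an equation for $U$.

\begin{lemma}\label{identity}
There are polynomials $f_0,\dots,f_m\in K[Y]$ with $\deg f_i\le N-q^i$ such that
\begin{equation}\label{id}
a\,\Phi=\sum_{i=0}^m f_i\,x_u^{q^i}
\end{equation}
for all $u=(a,b)\in U$. Moreover, $f_0=\Phi'$, and $f_i'=0$ for all $i$.
\end{lemma}
\begin{proof}
The $x_u$, $u\in U$, form a $k$-dimensional $\F_q$-subspace of $K[Y]$. Hence $R(X,Y)=\prod_{u\in U}(X-x_u)$ is a monic $q$-polynomial in $X$. Its degree in $X$ and its total degree both equal $q^k$. Reduce $X^{q^h}-X$ modulo $R$ by repeatedly cancelling the leading term $c(Y)X^{q^{k+j}}$ with $c(Y)R^{q^j}$. Each step gives a $q$-polynomial in $X$ of total degree at most $q^h$. The remainder is therefore
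$$H(X,Y)=\sum_{i=0}^{k-1}H_i(Y)X^{q^i},\qquad \deg H_i\le q^h-q^i.$$
Substituting $X=x_u$, we find
\begin{equation}\label{rem}
a(Y^{q^h}-Y)=x_u^{q^h}-x_u=\sum_{i=0}^{k-1}H_i\,x_u^{q^i}\qquad\text{for all }u=(a,b)\in U.
\end{equation}
If $y\in K\setminus L$, then $H(X,y)$ vanishes on the $q^k$ elements of $T_y$, so it is the zero polynomial. Thus every $H_i$ is divisible by $(Y^{q^h}-Y)/\Phi$. The quotient $f_i$ has degree at most $N-q^i$. By Lemma \ref{easy} we have $N<q^{m+1}$, so $f_i=0$ for $i>m$. Now \eqref{id} follows from \eqref{rem}.

Differentiating \eqref{id} gives
\begin{equation}\label{der}
a(\Phi'-f_0)=\sum_{i=0}^m f_i'\,x_u^{q^i}.
\end{equation}
For $y\in L$, take a non-zero $u\in U$ in the point $y$ and put $Y=y$. This shows that $\Phi'(y)=f_0(y)$. Both polynomials have degree less than $N$, so $f_0=\Phi'$. By \eqref{der}, the polynomial $\sum f_i'X^{q^i}$ over $K(Y)$ now has the $q^k>q^m$ roots $x_u$, and hence it is zero.
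\end{proof}

We fix these polynomials $f_i$. The lower bound in part (ii) below is due to De Beule and Van de Voorde \cite{DV}; we include the short proof.

\begin{lemma}\label{size}
\begin{itemize}
\item[(i)] If $y$ has weight $w$, then $f_m(y)\ne0$ and
$$\sum_{i=0}^m f_i(y)X^{q^i}=f_m(y)\prod_{\xi\in T_y}(X-\xi).$$
\item[(ii)] $q^m<N<q^{m+1}$.
\item[(iii)] More than $N/2$ points of $L$ have weight $w$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The left-hand side is non-zero, since $f_0(y)=\Phi'(y)\ne0$. It has degree at most $q^m$, and by \eqref{id} it vanishes on the $q^m$ elements of $T_y$.

(ii) Since $f_m\ne0$, we have $N\ge q^m$. Lemma \ref{easy} gives $N\equiv1\pmod q$ and $N<q^{m+1}$.

(iii) Suppose that $n$ points have weight larger than $w$. By \eqref{count} and (ii),
$$2n\le\sum_{y\in L}\bigl(q^{w_U(y)}-q^w\bigr)=q^k-1-N(q^w-1)<q^k-q^m(q^w-1)=q^m<N,$$
as required.
\end{proof}

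\subsection{Interpolating field automorphisms}

The polynomials $f_i$ were constructed from $U$. To compare different subspaces defining $L$, we need an object that is constructed from the point set alone.

\begin{definition}
Let $\sigma$ be an automorphism of $K$. A \emph{$\sigma$-pair} is a pair $(A,B)$ of polynomials in $K[Y]$ of degree at most $(N-1)/2$, with $A\ne0$, such that
$$B(y)=y^\sigma A(y)\qquad\text{for all }y\in L.$$
If a $\sigma$-pair exists, we put $\psi_\sigma=B/A$.
\end{definition}

If $(A,B)$ and $(A_1,B_1)$ are $\sigma$-pairs, then $AB_1-A_1B$ has $N$ roots and degree at most $N-1$, so it is zero. Hence \emph{the rational function $\psi_\sigma$ depends only on $\sigma$ and the point set $L$}.

We construct $\sigma$-pairs from determinants. Their order of vanishing at a point is estimated as in Pepe's work \cite{Pepe} on linear sets of maximum rank.

\begin{lemma}\label{pair}
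Let $\sigma$ be a power of $\tau$.
\begin{itemize}
\item[(i)] There is a $\sigma$-pair whose polynomials have degree at most $(N-1)/q$.
\item[(ii)] Let $z\in L$ have weight $w$. Then $\psi_\sigma$ has no pole at $z$, and $\psi_\sigma'(z)=0$ if and only if $\sigma$ agrees on $T_z$ with a $K$-linear combination of $\tau,\tau^2,\dots,\tau^{m-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a point $z$ of weight $w$. Let $u_0\in U$ be a non-zero vector in this point, and let $u_1,\dots,u_m$ be a basis of a complement of $U\cap K(1,z)$ in $U$. The $\F_q$-span $U_0$ of $u_0,\dots,u_m$ has codimension $w-1$ in $U$, so it defines $L$. Write $u_j=(a_j,b_j)$, and let $A_0$ and $B_0$ be the determinants of the matrices with rows
$$\bigl(x_{u_j},x_{u_j}^q,\dots,x_{u_j}^{q^{m-1}},a_j^\sigma\bigr)\qquad\text{and}\qquad\bigl(x_{u_j},x_{u_j}^q,\dots,x_{u_j}^{q^{m-1}},b_j^\sigma\bigr),\qquad 0\le j\le m,$$
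respectively. With the notation $[t]=(q^t-1)/(q-1)$, both have degree at most $[m]$. For $y\in K$, the polynomial $y^\sigma A_0-B_0$ is the determinant of the same shape whose last column has the entries $x_{u_j}(y)^\sigma$.

All entries in row $j$ are $\F_q$-linear in $u_j$. So a change of basis of $U_0$ multiplies these determinants by an element of $\F_q^*$. Let $y\in L$ have weight $t=t_y$ with respect to $U_0$, and use for the moment a basis of $U_0$ with $t$ vectors in the point $y$. In the corresponding $t$ rows, the entries of the first $m$ columns are divisible by
$$Y-y,\quad (Y-y)^q,\quad\dots,\quad(Y-y)^{q^{m-1}},$$
respectively. Each term in the expansion of $A_0$ or $B_0$ contains at least $t-1$ of these entries, taken from different columns. Hence $(Y-y)^{[t-1]}$ divides $A_0$ and $B_0$. In the determinant for $y^\sigma A_0-B_0$, these $t$ rows end in $0$, so this polynomial is divisible by $(Y-y)^{[t]}$.

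Put $G=\prod_{y\in L}(Y-y)^{[t_y-1]}$. We have shown that $A=A_0/G$ and $B=B_0/G$ are polynomials with $B(y)=y^\sigma A(y)$ for all $y\in L$. Equation \eqref{count} for $U_0$ reads $\sum_y[t_y]=[m+1]$. Since $[t]=1+q[t-1]$, this means that $N+q\deg G=1+q[m]$. Therefore $A$ and $B$ have degree at most
$$[m]-\deg G=(N-1)/q.$$

Now return to the basis $u_0,\dots,u_m$. We have $x_{u_0}=a_0(Y-z)$ with $a_0\ne0$, and the elements $\xi_j=x_{u_j}(z)$, $1\le j\le m$, form a basis of $T_z$. Expanding along the row of $u_0$ gives
\begin{align*}
A_0(z)&=\pm a_0^\sigma\det\bigl(\xi_j,\xi_j^q,\dots,\xi_j^{q^{m-1}}\bigr)_{1\le j\le m}\ne0,\\
z^\sigma A_0-B_0&\equiv a_0(Y-z)\det\bigl(\xi_j^q,\dots,\xi_j^{q^{m-1}},\xi_j^\sigma\bigr)_{1\le j\le m}\pmod{(Y-z)^2}.
\end{align*}
The first line shows that $A\ne0$, which completes (i), and that $\psi_\sigma=B_0/A_0$ has no pole at $z$. The second shows that $\psi'_\sigma(z)=0$ if and only if the determinant in that line is zero. Its first $m-1$ columns belong to a Moore matrix and are independent. So it is zero if and only if its last column is a $K$-linear combination of the others. As all powers of $\tau$ are $\F_q$-linear, this proves (ii).
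\end{proof}

\section{Determining the maximum geometric field of linearity}
\subsection{Constructing a subfield}

We keep the notation of Section \ref{secpoly}, and define
$$I=\{i\mid 1\le i\le m,\ f_i\ne0\},\qquad \delta=\gcd(I\cup\{h\}).$$
Since $m\in I$, the integer $\delta$ divides both $h$ and $m$. Let $\widehat U$ be the set of \emph{all} vectors $u=(a,b)\in K^2$ that satisfy the polynomial identity \eqref{id}.

\begin{lemma}\label{hat}
The set $\widehat U$ is an $\F_{q^\delta}$-subspace that contains $U$ and defines $L$.
\end{lemma}
\begin{proof}
Both sides of \eqref{id} are $\F_{q^\delta}$-linear in $u$, so $\widehat U$ is an $\F_{q^\delta}$-subspace. It contains $U$ by Lemma \ref{identity}. Let $(a,b)$ be a non-zero vector of $\widehat U$.

If $a=0$, then $\sum_i(-b)^{q^i}f_i=0$ with $b\ne0$. This is impossible: $f_0=\Phi'$ has degree exactly $N-1$ because $N\equiv1\pmod p$, while the other $f_i$ have smaller degree. So $a\ne0$. Putting $Y=b/a$ in \eqref{id} gives $\Phi(b/a)=0$, that is, $b/a\in L$.
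\end{proof}

So far nothing prevents $\delta$ from being $1$. The key observation is that a point of weight larger than $\delta$ is a root of high multiplicity of one of the $f_i$, and that the degrees of the $f_i$ are too small for this to happen at every point.

\begin{proposition}\label{field}
We have $\delta\ge w$. Moreover, $\widehat U=\langle U\rangle_{q^\delta}$ and $\dim\widehat U=m+\delta$.
\end{proposition}
\begin{proof}
Let $y\in L$ have weight larger than $\delta$ with respect to $\widehat U$. Then $\widehat U$ contains vectors $u=(a,ay)\ne0$ and $\lambda u$, with $\lambda\in K\setminus\F_{q^\delta}$. Subtracting $\lambda$ times the identity \eqref{id} for $u$ from the identity for $\lambda u$, we obtain
\begin{equation}\label{key}
\sum_{i\in I}\bigl(\lambda^{q^i}-\lambda\bigr)a^{q^i}f_i(Y)\,(Y-y)^{q^i}=0.
\end{equation}
An element of $K$ that is fixed by $\tau^i$ for all $i\in I$ lies in $\F_{q^\delta}$. So there is a smallest $j\in I$ with $\lambda^{q^j}\ne\lambda$. In \eqref{key}, the terms with $i<j$ are zero and the terms with $i>j$ are divisible by $(Y-y)^{q^{j+1}}$. It follows that $y$ is a root of the non-zero polynomial $f_j$ of multiplicity at least $q^{j+1}-q^j$.

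The number of such points $y$ is therefore at most
$$\sum_{j\in I}\frac{\deg f_j}{q^{j+1}-q^j}<\frac{N}{q-1}\sum_{j\ge1}\frac1{q^j}=\frac{N}{(q-1)^2}\le N.$$
Hence some point of $L$ has weight at most $\delta$ with respect to $\widehat U$. Its weight with respect to $U\subseteq\widehat U$ is at least $w$, so $\delta\ge w$.

Since $\widehat U$ is an $\F_{q^\delta}$-subspace, its minimum weight is exactly $\delta$. As in \cite{DDPZ,ZPSS}, its dimension can now be read off from the size of $L$. Indeed, Lemma \ref{size}(ii), applied to $\widehat U$ and to $U$, gives
$$\dim\widehat U-\delta=\lfloor\log_qN\rfloor=m.$$
Thus $U$ has codimension $\delta-w<\delta$ in $\widehat U$, and so it lies in no proper $\F_{q^\delta}$-subspace of $\widehat U$.
\end{proof}

\subsection{Comparing defining subspaces}

We now show that no other subspace defining $L$ can lead to a larger field.

\begin{proposition}\label{compare}
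For a divisor $s$ of $h$, the following are equivalent:
\begin{itemize}
\item[(i)] $s\mid\delta$;
\item[(ii)] $L=L_W$ for some $\F_{q^s}$-subspace $W$;
\item[(iii)] $\psi'_{\tau^j}=0$ for every integer $j$ with $s\nmid j$;
\item[(iv)] $T_y$ is an $\F_{q^s}$-subspace for every $y\in L$ with $w_U(y)=w$.
\end{itemize}
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Take $W=\widehat U$.

(ii)$\Rightarrow$(iii). Write $j=ns+c$ with $0<c<s$. We apply Lemma \ref{pair}(i) to $W$, with $q^s$ in place of $q$. It gives a $\tau^{ns}$-pair $(A,B)$ with degrees at most $(N-1)/q^s$. The polynomials $A^{q^c}$ and $B^{q^c}$ have degree at most $(N-1)/q$, so they form a $\tau^j$-pair. Hence $\psi_{\tau^j}=(B/A)^{q^c}$, which has derivative zero.

(iii)$\Rightarrow$(iv). Let $y$ have weight $w$. We regard the powers of $\tau$ as maps from $T_y$ to $K$, and let $S$ be the $K$-span of $\tau,\dots,\tau^{m-1}$. Since the Moore matrix of a basis of $T_y$ is non-singular, $\tau^0\notin S$. By (iii) and Lemma \ref{pair}(ii), we have $\tau^n\in S$ for every integer $n$ with $s\nmid n$.

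Put $c_i=f_i(y)$, so that $\sum_{i=0}^mc_i\tau^i=0$ on $T_y$. Suppose that $c_j\ne0$ for some $j$ with $s\nmid j$, and take the smallest such $j$. Note that $j\ge1$. Applying $\tau^{-j}$ gives
$$\sum_{i=0}^m\tau^{-j}(c_i)\,\tau^{i-j}=0\qquad\text{on }T_y.$$
If $i>j$, then $1\le i-j\le m-1$, so $\tau^{i-j}\in S$. If $i<j$ and $c_i\ne0$, then $s\mid i$, so $s\nmid i-j$ and again $\tau^{i-j}\in S$. The remaining term gives $\tau^0\in S$, a contradiction. Thus $\sum c_iX^{q^i}$ is a $q^s$-polynomial. By Lemma \ref{size}(i) its set of roots is $T_y$, which is therefore an $\F_{q^s}$-subspace.

(iv)$\Rightarrow$(i). Let $1\le i\le m$ with $s\nmid i$. For every $y$ of weight $w$, the product $\prod_{\xi\in T_y}(X-\xi)$ is a $q^s$-polynomial, so $f_i(y)=0$ by Lemma \ref{size}(i). By Lemma \ref{size}(iii), $f_i$ has more than $N/2$ distinct roots. But $f_i'=0$, so $f_i$ is the $p$-th power of a polynomial of degree less than $N/2$. Hence $f_i=0$. This shows that $s$ divides every element of $I$, and so $s\mid\delta$.
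\end{proof}

\begin{remark}\label{intrinsic}
By Proposition \ref{compare}, the maximum geometric field of linearity of $L$ is the fixed field of the powers $\sigma$ of $\tau$ with $\psi_\sigma'\ne0$. A $\sigma$-pair is found by solving a system of linear equations. So this field can be computed from the points of $L$, without knowing any subspace that defines them.
\end{remark}

\subsection{The proof of the main theorem}\label{secmain}

We now drop the assumptions of Section \ref{secpoly}. The following lemma places any linear set on a line over a larger field, without changing its weights.

\begin{lemma}\label{embed}
Let $\widetilde K$ be an extension of $K$ of degree $\ell\ge r^2$. There is an injective $K$-linear map $\pi:K^r\to\widetilde K^2$ such that $Kv\mapsto\widetilde K\pi(v)$ is an injection of $\PG(r-1,q^h)$ into $\PG(1,q^{h\ell})\setminus\{\widetilde K(0,1)\}$. For every non-zero $\F_q$-subspace $U$ of $K^r$, this injection maps $L_U$ onto $L_{\pi(U)}$ and preserves weights.
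\end{lemma}
\begin{proof}
Let $\widetilde K=K(\theta)$. For $v=(v_0,\dots,v_{r-1})$, put
$$\pi(v)=\Bigl(\sum_{i=0}^{r-1}v_i\theta^i,\ \sum_{j=0}^{r-1}v_j\theta^{rj}\Bigr).$$
The first coordinate is non-zero if $v\ne0$. For $u,v\in K^r$, the determinant of $\pi(u)$ and $\pi(v)$ is $\sum_{i,j}(u_iv_j-v_iu_j)\theta^{i+rj}$. The $r^2$ powers $\theta^{i+rj}$ are independent over $K$. So $\pi(u)$ and $\pi(v)$ are dependent over $\widetilde K$ if and only if $u$ and $v$ are dependent over $K$. In particular, $\pi(U)\cap\widetilde K\pi(v)=\pi(U\cap Kv)$ for $v\ne0$, and all claims follow.
\end{proof}

By Lemmas \ref{embed} and \ref{size}(ii), every $\F_q$-linear set $L$ of rank $k$ and minimum weight $w$ in $\PG(r-1,q^h)$ satisfies
\begin{equation}\label{log}
k-w=\lfloor\log_q|L|\rfloor,
\end{equation}
the case of a single point being trivial. This also follows from the bounds in \cite{AS,DV}.

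\begin{proof}[Proof of the Main Theorem]
If $L$ is a single point $P$, then $k=w\le h$, $d=h$ and $\langle U\rangle_K=U+P=P$, so all statements hold. Assume that $|L|\ge2$, and put $m=k-w\ge1$.

\emph{First let $q=p$.} Then every additive subgroup is an $\F_q$-subspace and every subfield of $K$ contains $\F_q$. Choose a prime $\ell>\max\{r^2,k\}$ and take $\pi$ as in Lemma \ref{embed}. The linear set $L_{\pi(U)}$ in $\PG(1,q^{h\ell})$ satisfies the assumptions of Section \ref{secpoly}, with the same $k$ and $w$. Let $\delta$ be the integer attached to $\pi(U)$ in Proposition \ref{field}. It divides $h\ell$ and $m$. Since $\ell$ is a prime larger than $m$, it follows that $\delta\mid h$.

Hence $\F_{q^\delta}\subseteq K$ and $\langle\pi(U)\rangle_{q^\delta}=\pi(\langle U\rangle_{q^\delta})$. By Lemma \ref{hat}, Proposition \ref{field} and Lemma \ref{embed}, we have $\delta\ge w$, and $V=\langle U\rangle_{q^\delta}$ defines $L$ and has dimension $m+\delta$.

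We prove (3) with $\delta$ in place of $d$. If (a) holds, then $U\subseteq\langle U\rangle_E\subseteq V$, which gives (b). Clearly (b) implies (c). If $L=L_W$ for an $E$-subspace $W$, then the $E$-subspace $\pi(W)$ defines $L_{\pi(U)}$. So (c) implies (a) by Proposition \ref{compare}.

Let $P$ be a point of weight $w$. Then $(U+P)/P$ has dimension $m$. Since $\dim(V\cap P)\ge\delta$, the space $(V+P)/P$ has dimension at most $m$. Thus $U+P=V+P$ is an $\F_{q^\delta}$-subspace, and (a) implies (d). For the converse, let $y$ be the image of $P$ on the line. The $K$-linear map $v\mapsto x_{\pi(v)}(y)$ vanishes on $P$, so it maps $U+P$ onto the space $T_y$ belonging to $\pi(U)$. If (d) holds, all these spaces $T_y$ are $E$-subspaces, and Proposition \ref{compare} gives (a).

The equivalence of (a) and (c) shows that $\delta=d$. This proves (1), (3) and the first sentence of (2). Now let $U'\supseteq U$ define $L$. By \eqref{log} and what we have just proved, applied to $U'$, the space $\langle U'\rangle_{q^d}$ has dimension $m+d$. It contains $V$, so it equals $V$, and $U'\subseteq V$.

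\emph{Now let $q=p^e$.} As an $\F_p$-linear set, $L_U$ has rank $ek$ and minimum weight $ew$, and its points of minimum weight are the same. By the first case there is a field $F\subseteq K$ such that each of (b), (c) and (d) is equivalent to $E\subseteq F$. The field $\F_q$ satisfies (c), so $\F_q\subseteq F$, and hence $F=\F_{q^d}$. This proves (3). The first case also gives $ed\ge ew$, $ed\mid em$ and $\dim_{\F_p}\langle U\rangle_F=e(m+d)$, as well as the statement about $U'$. This proves (1) and (2).
\end{proof}

\subsection{Ranks and weights}

In the conclusion of \cite{JV}, the authors consider subspaces $U$ and $V$ with $L_U=L_V$ and $\dim U<\dim V$. They ask whether all weights with respect to $V$ must be at least two, and point out that it is not clear whether $U$ can be enlarged to the dimension of $V$ without changing the point set. The first question is answered by \eqref{log}. The second needs the fact that $d$ does not depend on the defining subspace.

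\begin{corollary}\label{ranks}
Let $L$ be an $\F_q$-linear set with maximum geometric field of linearity $\F_{q^d}$, and put $m=\lfloor\log_q|L|\rfloor$.
\begin{itemize}
\item[(i)] The dimensions of the $\F_q$-subspaces defining $L$ are precisely $m+1,\dots,m+d$, and a defining subspace of dimension $m+w$ has minimum weight $w$. In particular, the rank is determined by $L$ if and only if $d=1$.
\item[(ii)] If $L=L_U=L_V$ and $\dim U<\dim V$, then $L=L_W$ for some $\F_q$-subspace $W\supset U$ with $\dim W=\dim V$.
\item[(iii)] $|L|\equiv1\pmod{q^d}$ and $|L|\le q^m+\frac{q^m-1}{q^d-1}$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $U$ define $L$ and have minimum weight $w$. By \eqref{log} and the Main Theorem, $\dim U=m+w$ with $1\le w\le d$. The space $\langle U\rangle_{q^d}$ defines $L$ and has dimension $m+d$, so it has minimum weight $d$. Applying Lemma \ref{easy} to it shows that all dimensions in (i) occur, and gives (iii). For (ii), take a subspace $W$ of the required dimension between $U$ and $\langle U\rangle_{q^d}$.
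\end{proof}

For $h\le q$, the case of constant weight in the next corollary was proved in \cite{ZPSS,DDPZ}, where it is used to describe two-weight rank-metric codes. The case $h\mid k$ recovers Result \ref{resCMP}(i).

\begin{corollary}\label{constant}
Let $L_U$ be an $\F_q$-linear set of rank $k$ and minimum weight $w$ in $\PG(r-1,q^h)$, with at least two points and with maximum geometric field of linearity $\F_{q^d}$.
\begin{itemize}
\item[(i)] If all points of $L_U$ have weight $w$, or if $h\mid k$, then $d=w$ and $U$ is an $\F_{q^w}$-subspace.
\item[(ii)] If $h$ is prime and $L_U$ is not a projective subspace, then $d=w=1$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Put $m=k-w\ge1$. If all points have weight $w$, then $|L_U|=q^m+\frac{q^m-1}{q^w-1}$ by \eqref{count}, and Corollary \ref{ranks}(iii) gives $d\le w$. If $h\mid k$, then $d$ divides $k$ and $k-w$, so again $d\le w$. In both cases $d=w$. Hence $\langle U\rangle_{q^d}$ has dimension $k$ and equals $U$.

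(ii) If $d=h$, then $\langle U\rangle_K$ defines $L_U$, which is then a projective subspace. So $d=1$, and $w\le d$.
\end{proof}

\begin{remark}
The numerical conditions in the Main Theorem cannot be improved. Let $d$ be a common divisor of $h$ and $m$, with $d\le m\le h-d$, and let $1\le w\le d$. Take an $\F_{q^d}$-subspace $T$ of $K$ of $\F_q$-dimension $m+d$, and put $W=\{(x,x^{q^d})\mid x\in T\}$. All points of $L_W$ have weight $d$, so its maximum geometric field of linearity is $\F_{q^d}$ by Corollary \ref{constant}. Every subspace of $W$ of dimension $m+w$ defines $L_W$ and has minimum weight $w$.
\end{remark}

When $d=1$, the point set determines the rank, and one might expect that it also determines the weights. Pepe \cite{Pepe} proved this for rank $(r-1)h$. The following example shows that it fails in general, even for the weight distribution. It uses product subspaces, of the kind studied in \cite{NPSZ}.

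\begin{example}\label{weights}
Let $K=\F_{q^9}$, let $\Tr$ be the trace from $K$ to $\F_{q^3}$, and let $\xi\in K\setminus\F_{q^3}$. The map $y\mapsto(\Tr(y),\Tr(\xi y))$ from $K$ to $\F_{q^3}^2$ is surjective. Hence
$$S=\{y\in K\mid\Tr(y)=0\}\qquad\text{and}\qquad T=\{y\in K\mid\Tr(y),\Tr(\xi y)\in\F_q\}$$
have dimensions $6$ and $5$. Consider the $8$-dimensional subspaces
$$U=(\F_q+\F_q\xi)\times S\qquad\text{and}\qquad V=\F_{q^3}\times T.$$

The point $K(1,y)$ lies in $L_U$ if and only if $\Tr(y)$ and $\Tr(\xi y)$ are dependent over $\F_q$. This holds if and only if $\lambda y\in T$ for some $\lambda\in\F_{q^3}^*$, that is, if and only if $K(1,y)\in L_V$. Both sets contain $K(0,1)$, so $L_U=L_V$. If $(\Tr(y),\Tr(\xi y))=(0,1)$, then $K(1,y)$ has weight one with respect to $U$. So $d$ divides $\gcd(9,7)=1$.

The point $K(0,1)$ has weight $6$ with respect to $U$. With respect to $V$ it has weight $5$, and all other points have weight at most $3$. So the two weight distributions differ.
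\end{example}

\section{Conclusion}

We have shown that an $\F_q$-linear set of minimum weight $w$ has maximum geometric field of linearity $\F_{q^d}$ with $d\ge w$, with no condition on the field, the rank or the dimension. This solves the main open problem of \cite{JV}.

\paragraph{The subspaces defining a linear set}
The $\F_q$-subspaces that define $L$ are exactly the subspaces of codimension less than $d$ of the $\F_{q^d}$-subspaces that define $L$. The latter all have the same dimension, and each has a point of $\F_{q^d}$-weight one. So the problem of finding all subspaces that define a given linear set reduces to the case $d=1$. It has been solved for rank $h$ in $\PG(1,q^h)$ in \cite{Pepe}, and Example \ref{weights} shows that new behaviour occurs for smaller rank.

\paragraph{The points of weight one}
In Example \ref{weights}, the subspaces $U$ and $V$ have the same points of weight one. We do not know whether the set of points of weight one is always determined by $L$ when $d=1$.

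\end{document}
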